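\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bigo}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Short-time expansion for dispersive PDEs]
{A short proof of the short-time expansion and the Gibbs phenomenon
for dispersive PDEs on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the short-time expansion of Biondini and Trogdon
for linear dispersive PDEs with piecewise smooth initial conditions (ICs).
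One exact Taylor formula treats all singular points and all orders of
singularity together. The proof needs no saddle-point analysis, no cutoff
functions and no weighted integrability of the IC. We also restore a term that
the original formula omits when the order of the PDE divides the order of the
discontinuous derivative. The universality of the profile at a jump follows, as
does the convergence of the overshoot to the Wilbraham--Gibbs constant, with an
explicit rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Truncating the Fourier series of a discontinuous function produces oscillations
near each jump, with an overshoot that persists however many terms are kept
\cite{hewitt}. A dispersive PDE has a similar effect on a discontinuous IC at
short times. The setting of this work is the initial value problem
\begin{equation}\label{e:pde}
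iq_t-\omega(D)q=0,\qquad q(x,0)=q_o(x),\qquad D=-i\partial_x,
\end{equation}
on the line, where $\omega(k)=\sum_{j=2}^n\omega_jk^j$ is a real polynomial of
degree $n\ge2$. With $\hat f(k)=\int_\R e^{-ikx}f(x)\dd x$, the $L^2$ solution is
\begin{equation}\label{e:sol}
q(x,t)=\frac1{2\pi}\int_\R e^{i\theta(x,t,k)}\hat q_o(k)\dd k,
\qquad \theta(x,t,k)=kx-\omega(k)t .
\end{equation}
We take $t>0$. Negative times are covered by replacing $\omega$ with $-\omega$.

The oscillations were studied for nonlinear Schr\"odinger equations by DiFranco
and McLaughlin \cite{DM} and by Taylor \cite{Taylor}, and for periodic linear
problems by McLaughlin and Pitt \cite{MP}. The general result for \eqref{e:pde}
is due to Biondini and Trogdon \cite{BT}. Their main theorem
\cite[Section~6]{BT} expands $q(x,t)$ as $t\downarrow0$ when a derivative of
$q_o$ has finitely many jumps.\footnote{Section numbers and formulae quoted from
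\cite{BT} are those of the arXiv text.} Their proof, the only one known to us,
starts from a single jump with compact support and passes to general ICs with a
partition of unity. It controls the effect of a distant jump through the global
geometry of the steepest descent paths of $\theta$. The same approach was later
carried over to the half line \cite{TB}.

Here we show that both the localization and the steepest descent analysis can be
dropped. The main observation is the following:
\textit{if the contour for each jump passes above or below $k=0$ according to
the side on which that jump lies, Taylor's formula for $e^{i\theta}$ becomes an
exact formula for the solution.} No residue terms are left over, and $\hat q_o$
is never continued off the real axis. A distant jump is then estimated simply by
enlarging the semicircle in its contour.

Several ingredients are borrowed. From \cite{BT} we take the special functions,
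the idea of subtracting a Taylor polynomial from $e^{i\theta}$ and estimating
the remainder by H\"older's inequality, and the comparison with the sine
integral. The exact formula follows the pattern of Peano's kernel theorem. The
use of van der Corput's lemma at frequencies of size $t^{-1/(n-1)}$ is standard
in dispersive estimates (e.g., see \cite{KPV,KAY}). No result of these papers is
assumed below.

This work is organized as follows. Section~\ref{s:summary} states the results.
Section~\ref{s:main} proves the expansion and matches it with the formula in
\cite{BT}. Section~\ref{s:gibbs} deduces universality and the Gibbs phenomenon,
and Section~\ref{s:remarks} contains some final remarks. The two estimates on
which the argument rests are proved in Appendices~\ref{a:special}
and~\ref{a:residual}.

\section{Summary of results}\label{s:summary}

\subsection{Short-time behavior}

\begin{assumption}\label{A}
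For an integer $m\ge0$ and points $-\infty=c_0<c_1<\dots<c_N<c_{N+1}=\infty$,
\begin{itemize}
\item $q_o\in H^m(\R)$, and
\item $q_o\in H^{m+1}(c_j,c_{j+1})$ for $j=0,\dots,N$.
\end{itemize}
\end{assumption}

This is the hypothesis of \cite[Section~6]{BT} without its weighted $L^1$
condition and without the requirement that the jumps be nonzero. The derivatives
of $q_o$ of order at most $m$ are bounded, are continuous away from the $c_j$,
and have one-sided limits at the $c_j$. We write $h\in L^2(\R)$ for the
piecewise derivative of order $m+1$, and
$J_j=q_o^{(m)}(c_j^+)-q_o^{(m)}(c_j^-)$.

Let $C_+$ (respectively $C_-$) be the real axis, oriented from left to right,
with a semicircular detour above (respectively below) the origin. Define
\begin{equation}\label{e:I}
I^\pm_{\omega,m}(y,t)=\frac1{2\pi}\int_{C_\pm}
\frac{e^{i\theta(y,t,k)}}{(ik)^{m+1}}\dd k .
\end{equation}
By Cauchy's theorem the radius of the semicircle is immaterial. The function
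$I^+_{\omega,m}$ is the $I_{\omega,m}$ of \cite{BT}. Finally, write
$e^{i\theta(y,t,k)}=\sum_{\ell\ge0}a_\ell(y,t)k^\ell$ and set
\begin{align*}
T(x,t)&=\sum_{r=0}^{M}\frac{(-it)^r}{r!}\,\omega(D)^rq_o(x^+),
\qquad M=\lfloor m/n\rfloor,\\
A_m(x,c,t)&=\sum_{\ell=0}^m\big(a_\ell(x-c,t)-a_\ell(0,t)\big)D^\ell q_o(c^+).
\end{align*}

\begin{theorem}[Short-time expansion]\label{t:main}
Let Assumption~\ref{A} hold and fix $K,\delta>0$. As $t\downarrow0$:
\begin{itemize}
\item[(i)] Uniformly for $|x-c_j|^n\le Kt$,
\[
q(x,t)=T(c_j,t)+J_jI^+_{\omega,m}(x-c_j,t)+A_m(x,c_j,t)
+\bigo\big(t^{(m+1/2)/n}\big).
\]
\item[(ii)] Uniformly for all $x$ with $\min_j|x-c_j|\ge\delta$,
\[
q(x,t)=T(x,t)+\bigo\big(t^{(m+1/2)/n}\big).
\]
\end{itemize}
\end{theorem}

This is the main theorem of \cite{BT}, with one necessary correction in (i) when
$n$ divides $m$; see Section~\ref{s:compare}. It leads to the other two
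short-time results of that paper.

\begin{theorem}[Universality]\label{t:univ}
Let Assumption~\ref{A} hold with $m=0$ and $J_j\ne0$, and put
$\omega_*(k)=\sgn(\omega_n)k^n$. Then, uniformly for $x$ in bounded sets,
\[
\lim_{t\downarrow0}
\frac{q(c_j+x|\omega_nt|^{1/n},t)-q_o(c_j^+)}{J_j}=I^+_{\omega_*,0}(x,1).
\]
\end{theorem}

\begin{theorem}[Gibbs phenomenon]\label{t:gibbs}
Let $q_n$ solve \eqref{e:pde} with $\omega(k)=k^n$ and $q_o=\chi_{[-1,1]}$, and
let
\[
\mathfrak g=\frac1\pi\int_0^\pi\frac{\sin z}z\dd z-\frac12 .
\]
For every $\delta>0$ and either sign, the four quantities
\[
\sup_{|x\pm1|\le\delta}\real q_n,\qquad \inf_{|x\pm1|\le\delta}\real q_n,\qquad
\sup_{|x\pm1|\le\delta}\imag q_n,\qquad \inf_{|x\pm1|\le\delta}\imag q_n
\]
have limits as $t\downarrow0$. These limits are within $3/(n-1)$ of
$1+\mathfrak g$, $-\mathfrak g$, $0$ and $0$, respectively, and so converge to
those values as $n\to\infty$.
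\end{theorem}

\subsection{Estimates for the special functions and the residual}

The proof of Theorem~\ref{t:main} uses two estimates. The first says that a jump
has little influence at a distance.

\begin{lemma}\label{l:far}
For fixed $t>0$, the integrals \eqref{e:I} converge at both ends of the contour,
uniformly in $y\in\R$, and hence are continuous in $y$. For each $\delta>0$, as
$t\downarrow0$,
\[
I^\pm_{\omega,m}(y,t)=\bigo\big(t^{(m+1/2)/(n-1)}\big)
\qquad\text{uniformly for }\pm y\ge\delta .
\]
\end{lemma}

The second concerns the entire function $S(k)=S(k;y,t)$ defined by Taylor's
formula
\begin{equation}\label{e:taylor}
e^{i\theta(y,t,k)}=\sum_{\ell=0}^ma_\ell(y,t)k^\ell+(ik)^{m+1}S(k).
\end{equation}
On the real axis $S$ is bounded and $\bigo(1/|k|)$, so $S\in L^2(\R)$.

\begin{lemma}\label{l:res}
Let $B=\exp\big(1+\sum_j|\omega_j|\big)$. If $\varepsilon=|y|+t^{1/n}\le1$, then
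\[
\|S\|_{L^2(\R)}\le2(m+2)B\,\varepsilon^{m+1/2}.
\]
\end{lemma}

\section{Short-time asymptotics: ICs with any number of singular points}
\label{s:main}

\subsection{An exact formula}

Closing the contour with Jordan's lemma gives, for integers $p\ge0$,
\begin{equation}\label{e:jordan}
\int_{C_\pm}\frac{e^{ikz}\dd k}{(ik)^{p+1}}=0\quad(\pm z>0),\qquad
\frac1{2\pi}\int_{C_+}\frac{e^{ikz}\dd k}{(ik)^{p+1}}=-\frac{z^p}{p!}\quad(z<0).
\end{equation}

\begin{proposition}\label{p:exact}
Under Assumption~\ref{A}, for all $x,s\in\R$ and $t>0$,
\begin{equation}\label{e:exact}
\begin{split}
q(x,t)={}&\sum_{\ell=0}^ma_\ell(x-s,t)D^\ell q_o(s^+)
+\sum_{c_j\le s}J_jI^+_{\omega,m}(x-c_j,t)\\
&+\sum_{c_j>s}J_jI^-_{\omega,m}(x-c_j,t)+q_\res,
\end{split}
\end{equation}
where $q_\res=\frac1{2\pi}\int_\R e^{iks}S(k;x-s,t)\hat h(k)\dd k$.
\end{proposition}

\begin{proof}
As a distribution, $\partial_x^{m+1}q_o=h+\sum_jJ_j\delta_{c_j}$. Hence
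\begin{equation}\label{e:parts}
(ik)^{m+1}\hat q_o(k)=\hat h(k)+\sum_jJ_je^{-ikc_j}.
\end{equation}
Since $\hat h(k)/k^{m+1}$ is integrable on $|k|\ge1$, Lemma~\ref{l:far} shows
that \eqref{e:sol} converges uniformly in $x$. In particular $q(\cdot,t)$ is
continuous.

Fix $y$ and $t$. Multiplying \eqref{e:taylor} by $\hat q_o$ and using
\eqref{e:parts}, we obtain an identity between $L^2$ functions of $k$:
\begin{equation}\label{e:mult}
e^{i\theta(y,t,k)}\hat q_o=\sum_{\ell=0}^ma_\ell(y,t)k^\ell\hat q_o
+\sum_jJ_je^{-ikc_j}S+S\hat h .
\end{equation}
The inverse Fourier transform of $S$ is explicit. For $\pm z>0$ we move the path
to $C_\pm$, as we may because $S$ is entire. The polynomial part of
\eqref{e:taylor} then contributes nothing, by \eqref{e:jordan}, and so
\[
\frac1{2\pi}\int_\R e^{ikz}S(k)\dd k=I^\pm_{\omega,m}(y+z,t),\qquad\pm z>0 .
\]
Thus the inverse transform of \eqref{e:mult}, evaluated at $s$, is
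\eqref{e:exact} with $x=s+y$, for almost every $s$. Both sides are
right-continuous functions of $s$ (for $q_\res$, because $S\hat h\in L^1$).
Hence they agree for every $s$.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $s=c_j$ in case (i) and $s=x$ in case (ii), so that
$|x-s|=\bigo(t^{1/n})$ in both. We examine the terms of \eqref{e:exact}.

By the Cauchy--Schwarz inequality, Plancherel's theorem and Lemma~\ref{l:res},
\[
|q_\res|\le(2\pi)^{-1/2}\|S\|_{L^2}\|h\|_{L^2}=\bigo\big(t^{(m+1/2)/n}\big).
\]

For small $t$, every singular point other than $s$ lies on the same side of $x$
as it does of $s$, at a distance from $x$ that is bounded below. By
Lemma~\ref{l:far}, its term is $\bigo(t^{(m+1/2)/(n-1)})$, which is smaller than
the stated error. Only $J_jI^+_{\omega,m}(x-c_j,t)$ remains in case (i), and no
such term remains in case (ii).

The first sum in \eqref{e:exact} equals
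$A_m(x,s,t)+\sum_{\ell\le m}a_\ell(0,t)D^\ell q_o(s^+)$, and $A_m(x,x,t)=0$.
Now $\sum_{\ell\le m}a_\ell(0,t)k^\ell$ is the part of
$\sum_r(-it)^r\omega(k)^r/r!$ of degree at most $m$ in $k$. The terms with
$r\le M$ are kept whole, because $nr\le m$. Each of the finitely many other
contributions carries a factor $t^r$ with $r\ge M+1\ge(m+1)/n$. Therefore,
uniformly in $s$,
\[
\sum_{\ell=0}^ma_\ell(0,t)D^\ell q_o(s^+)=T(s,t)+\bigo\big(t^{(m+1)/n}\big).
\]
Both claims follow.
\end{proof}

\subsection{Comparison with the original statement}\label{s:compare}

The formulae of \cite[Section~6]{BT} differ from Theorem~\ref{t:main} in three
respects.

\smallskip\noindent\textit{The error term.}
It is written there as
\[
\bigo\Big(t^{\frac mn}\big(t^{\frac1{2n}}+t^{\frac{n+2m}{2n(n-1)}}\big)\Big)
=\bigo\big(t^{(m+1/2)/n}+t^{(m+1/2)/(n-1)}\big),
\]
which is the same as ours.

\smallskip\noindent\textit{The term $A_m$.}
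Let $c=c_j$ and $f=\eta q_o$, where $\eta\in C_c^\infty(\R)$ equals $1$ near $c$
and vanishes near the other singular points. Let $g$ be the piecewise derivative
of $f$ of order $m+1$. The definition in \cite{BT} is ours with
$D^\ell q_o(c^+)$ replaced by
\[
\frac1{2\pi}\int_{C_+}\frac{e^{ikc}k^\ell\,\hat g(k)}{(ik)^{m+1}}\dd k .
\]
These two numbers are equal. Indeed, insert the definition of $\hat g$ and
integrate first in $k$. This is legitimate because $g$ is integrable with compact
support, and the truncated $k$-integrals are uniformly bounded on that support
(for $\ell=m$, because the sine integral is bounded). By \eqref{e:jordan} and
integration by parts, the result is
\[
-(-i)^\ell\int_c^\infty\frac{(c-z)^{m-\ell}}{(m-\ell)!}\,g(z)\dd z
=(-i)^\ell f^{(\ell)}(c^+)=D^\ell q_o(c^+).
\]

\smallskip\noindent\textit{The range of summation.}
In case (i), the sum defining $T$ is stopped in \cite{BT} at
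$\lfloor(m-1)/n\rfloor$. This equals $M$ unless $m=nM$. If $m=nM$, the term
\[
\frac{(-it)^M}{M!}\,\omega(D)^Mq_o(c_j^+)
\]
is lost. Unless it vanishes, this term has order $t^{m/n}$ and exceeds the error.
So for $m=nM$ the printed formula holds precisely when
$\omega(D)^Mq_o(c_j^+)=0$.

For example, take $m=0$, $\omega(k)=k^2$ and $q_o=\chi_{[-1,1]}$. Then
$I^+_{\omega,0}(0,t)=-\frac12$, because the integrand is odd and only half a
residue remains. The printed formula would give $q(-1,t)\to-\frac12$, whereas
the limit is $\frac12$. The omission is evidently a slip, since the missing
constant is present in the treatment of a single jump in \cite[Section~3]{BT}.
We have not compared this point with the journal version.

\section{Universality and the Gibbs phenomenon}\label{s:gibbs}

Both proofs in this section bound the tails of \eqref{e:I} by Lemma~\ref{l:vdc}
of Appendix~\ref{a:special}.

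\begin{proof}[Proof of Theorem~\ref{t:univ}]
Put $\tau=|\omega_nt|^{1/n}$ and $\psi_t(k)=t\omega(k/\tau)$. For $m=0$ we have
$A_0=0$ and $T(c_j,t)=q_o(c_j^+)$. By Theorem~\ref{t:main}(i) and the change of
variable $k\mapsto k/\tau$, the quotient in question is
$I^+_{\psi_t,0}(x,1)+\bigo(t^{1/(2n)})$.

The coefficients of $\psi_t$ tend to those of $\omega_*$. Hence, for small $t$,
both $|\psi_t''|$ and $|\omega_*''|$ are at least $1$ for real $|k|\ge1$. The
difference of the two integrands has no pole, so it can be integrated along
$\R$. For any $R\ge1$, Lemma~\ref{l:vdc} then gives
\[
\big|I^+_{\psi_t,0}(x,1)-I^+_{\omega_*,0}(x,1)\big|
\le\frac1{2\pi}\int_{-R}^R\frac{|\psi_t(k)-\omega_*(k)|}{|k|}\dd k
+\frac{16}{\pi R}.
\]
Let $t\downarrow0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gibbs}]
With $\omega(k)=k^n$, define
\[
G_n(y)=I^-_{\omega,0}(y,1)=1+I^+_{\omega,0}(y,1),\qquad
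G(y)=\frac12+\frac1\pi\int_0^y\frac{\sin z}z\dd z .
\]
The functions $G$ and $1-G$ both have range $[-\mathfrak g,1+\mathfrak g]$.
Moreover, $G(y)$ is the integral of $e^{iky}/(2\pi ik)$ over the part of $C_-$
between $-1$ and $1$. On $[-1,1]$ we use $|e^{-ik^n}-1|\le|k|^n$, and on
$|k|\ge1$ we use Lemma~\ref{l:vdc} with $\lambda=n(n-1)$. This gives
\begin{equation}\label{e:Si}
\sup_{y\in\R}|G_n(y)-G(y)|
\le\frac1{\pi n}+\frac8{\pi\sqrt{n(n-1)}}\le\frac3{n-1}.
\end{equation}

Let $\tau=t^{1/n}$. By scaling, $I^-_{\omega,0}(y,t)=G_n(y/\tau)$, so
Lemma~\ref{l:far} shows that $G_n$ is continuous with $G_n(-\infty)=0$ and
$G_n(+\infty)=1$. Since $h=0$, formula \eqref{e:exact} with $s=0$ reads
\[
q_n(x,t)=G_n\big((x+1)/\tau\big)-G_n\big((x-1)/\tau\big).
\]
Up to an error that tends to zero uniformly as $t\downarrow0$, this equals
$G_n((x+1)/\tau)$ for $x\le0$ and $1-G_n((x-1)/\tau)$ for $x\ge0$.

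Split the window $|x\pm1|\le\delta$ at $x=0$. In the corresponding rescaled
variable, each nonempty piece is an interval $[\alpha/\tau,\beta/\tau]$ with
$\alpha,\beta$ fixed. As $\tau\downarrow0$, the suprema and infima of
$\real G_n$ and $\imag G_n$ over such an interval converge: monotonically if
$\alpha\le0\le\beta$, and to a value at infinity otherwise. So the four limits
exist. By \eqref{e:Si}, all values of $G_n$ and $1-G_n$ lie within $3/(n-1)$ of
the real interval $[-\mathfrak g,1+\mathfrak g]$. The piece containing the
center of the window has $\alpha<0<\beta$ and so exhausts $\R$. On it, again by
\eqref{e:Si}, both endpoints of that interval are attained to within $3/(n-1)$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\textbf{1.} The choice $s=x$ in \eqref{e:exact} is allowed for every $x$. If the
special functions are kept instead of estimated, the proof of
Theorem~\ref{t:main} gives
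\[
q(x,t)=T(x,t)+\sum_{c_j\le x}J_jI^+_{\omega,m}(x-c_j,t)
+\sum_{c_j>x}J_jI^-_{\omega,m}(x-c_j,t)+\bigo\big(t^{(m+1/2)/n}\big)
\]
uniformly on $\R$. This also covers the range $t^{1/n}\ll|x-c_j|\ll1$ between
the two regions of the theorem.

\textbf{2.} The steepest descent analysis of \cite{BT} yields more than
Lemma~\ref{l:far}. It gives the leading oscillatory term of the special
functions, and it underlies the regularity results and the numerical method of
that paper. We do not reprove those results, and the short-time theorems do not
depend on them.

\appendix

\section{Estimates for the special functions}\label{a:special}

We start with van der Corput's second derivative test
\cite[Chapter~VIII, \S1]{Stein}, and include its classical proof.

\begin{lemma}\label{l:vdc}
Let $R>0$ and $m\ge0$, and let $\varphi$ be a real $C^2$ function with
$|\varphi''|\ge\lambda>0$ on $[R,\infty)$. Then the following integral
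converges, and
\[
\bigg|\int_R^\infty\frac{e^{i\varphi(k)}}{k^{m+1}}\dd k\bigg|
\le\frac8{\sqrt\lambda\,R^{m+1}}.
\]
The same holds on $(-\infty,-R]$.
\end{lemma}

\begin{proof}
Let $\Phi(b)=\int_R^be^{i\varphi}\dd k$. Since $\varphi'$ is monotone, the part
of $[R,b]$ where $|\varphi'|<\sqrt\lambda$ is an interval of length at most
$2/\sqrt\lambda$. The rest consists of at most two intervals. On each of them
$1/\varphi'$ is monotone and of one sign, so
\[
\bigg|\int e^{i\varphi}\dd k\bigg|
=\bigg|\Big[\frac{e^{i\varphi}}{\varphi'}\Big]
-\int e^{i\varphi}\Big(\frac1{\varphi'}\Big)'\dd k\bigg|
\le\frac3{\sqrt\lambda}.
\]
Thus $|\Phi|\le8/\sqrt\lambda$. The integral in the lemma equals
$(m+1)\int_R^\infty\Phi(k)k^{-m-2}\dd k$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:far}]
Choose $R_0\ge1$ such that $|\omega''(k)|\ge|\omega_n||k|^{n-2}$ for real
$|k|\ge R_0$. Since $\partial_k^2\theta=-t\omega''$ does not involve $y$,
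Lemma~\ref{l:vdc} bounds each of the two tails $|k|\ge R\ge R_0$ in \eqref{e:I}
by
\begin{equation}\label{e:tail}
8\,(|\omega_n|t)^{-1/2}R^{-m-n/2},
\end{equation}
for all $y\in\R$. This proves the first claim.

Now let $\pm y\ge\delta$ and $\Lambda=\sum_jj|\omega_j|$. Give the semicircle in
$C_\pm$ the radius $R$ determined by
\[
\Lambda tR^{n-1}=\delta/2 .
\]
For small $t$ we have $R\ge R_0$, and \eqref{e:tail} is a constant times
$R^{-m-1/2}$. On the disc $|k|\le R$ we have $|\omega'|\le\Lambda R^{n-1}$. As
$\omega(\real k)$ is real, it follows that
\[
t\,|\imag\omega(k)|\le t\,|\omega(k)-\omega(\real k)|
\le\tfrac12\delta\,|\imag k| .
\]
On the semicircle $y\imag k\ge\delta|\imag k|$, and therefore
$|e^{i\theta}|\le e^{-\delta|\imag k|/2}$. By Jordan's inequality
$\int_0^\pi e^{-b\sin\alpha}\dd\alpha\le\pi/b$, the semicircle contributes at
most
\[
\frac1{2\pi R^m}\int_0^\pi e^{-(\delta R/2)\sin\alpha}\dd\alpha
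\le\frac1{\delta R^{m+1}} .
\]
Altogether, $I^\pm_{\omega,m}(y,t)=\bigo(R^{-m-1/2})
=\bigo(t^{(m+1/2)/(n-1)})$.
\end{proof}

\section{Estimate for the residual}\label{a:residual}

\begin{proof}[Proof of Lemma~\ref{l:res}]
We have $|y|\le\varepsilon$ and $t\le\varepsilon^n\le\varepsilon^j$ for
$j\le n$. Hence $|e^{i\theta(y,t,k)}|\le B$ on the complex disc
$|k|\le1/\varepsilon$, and Cauchy's estimates give
$|a_\ell(y,t)|\le B\varepsilon^\ell$. Also $|e^{i\theta}|=1$ on $\R$. So
\eqref{e:taylor} gives
\[
|S(k)|\le(m+2)B\,\varepsilon^m/|k|
\]
both on the circle $|k|=1/\varepsilon$ and for real $|k|\ge1/\varepsilon$. By the
maximum principle, $|S|\le(m+2)B\varepsilon^{m+1}$ inside the circle. Therefore
\[
\|S\|_{L^2(\R)}^2\le(m+2)^2B^2\varepsilon^{2m}
\int_\R\min\big(\varepsilon^2,k^{-2}\big)\dd k
=4(m+2)^2B^2\varepsilon^{2m+1}.\qedhere
\]
\end{proof}

\end{document}
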